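\documentclass[reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\schouten}{\mathsf P}
\DeclareMathOperator{\tr}{tr}

\title[Algebraic conditions for conformal superintegrability]
{A Short Proof of the Algebraic Conditions\\ for Conformal Superintegrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
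Kress, Sch\"obel and Vollmer showed that abundant second order conformally
superintegrable systems in dimension $n\geqslant3$ exist only on conformally
flat manifolds, and that they are classified locally by the harmonic cubic
forms satisfying one quadratic equation. We give a short, self-contained proof
of this theorem in arbitrary signature, without computer algebra.

The quadratic equation is obtained by testing a single curvature identity on
tensors of rank one. Conversely, each of its solutions defines a commutative
Frobenius algebra of dimension $n+2$. The motion is an Ermakov--Pinney equation
in this algebra, and all potentials and integrals are given by closed formulae.
Conformal flatness follows by comparison with these explicit systems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The harmonic oscillator and the Kepler problem in dimension $n$ have $2n-1$
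functionally independent integrals that are quadratic in the momenta. Systems
with this property are called second order superintegrable. If the Hamiltonian
is multiplied by a function of the position, the integrals remain conserved on
the zero energy level. This leads to conformally superintegrable systems, whose
natural setting is conformal geometry.

Among these systems, the \emph{abundant} ones have an $(n+2)$-parameter family
of potentials and $\frac12n(n+1)$ linearly independent integrals. Kress,
Sch\"obel and Vollmer \cite{KSV24} reduced their local classification to an
algebraic equation. \emph{The purpose of this paper is to prove their theorem
by an argument that can be checked by hand.}

\subsection{State of the art}

In dimension three, the structure theory and the classification are due to
Kalnins, Kress and Miller \cite{KKM05,KKM06} and to Capel and Kress
\cite{CK14}. Arbitrary dimension was reached in \cite{KSV23} for proper
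superintegrability and in \cite{KSV24} for conformal superintegrability.

The proof in \cite{KSV24} has four parts. The integrability condition for the
conformal Killing tensors, which has six indices, is decomposed to give a
non-linear system for a structure tensor. The resulting equations are shown to
imply the integrability conditions for the potentials. The Ricci identities of
the non-linear system and their differential consequences are then reduced to
the algebraic equation. Finally, conformal flatness in dimension three is
treated separately. Several of these computations are only summarised there,
and the work relies on computer algebra.

Later papers take the structural equations of \cite{KSV23,KSV24} as their
starting point. They interpret them in terms of Hessian structures \cite{AV24},
affine hypersurfaces \cite{CV25} and Frobenius structures \cite{Vol24,Vol25}.
The closest to our construction is Vollmer's paper \cite{Vol26}, on proper
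systems of constant curvature. It obtains the structure tensor from a possibly
non-unital Frobenius algebra, using a Neumann series and a cone construction.
The existence of the potentials and integrals is then taken from the earlier
integrability results. We know of no earlier proof of the theorem that avoids
those results.

\subsection{Main Result: The algebraic classification of abundant systems}

An abundant system on a pseudo-Riemannian manifold $(M,g)$ determines a
trace-free symmetric tensor $S_{ijk}$ and a $1$-form $\bar t_i$, see
Section~\ref{sec:structure}. The algebraic equation, for a trace-free symmetric
tensor (or harmonic cubic) $\Psi_{ijk}$, is
\begin{equation}\label{eq:master}
  \bigl(g^{ab}\Psi_{bi[j}\Psi_{k]la}\bigr)_\circ=0,
\end{equation}
where $\circ$ denotes the totally trace-free part. The following is the First
Main Result of \cite{KSV24}, with its local nature made explicit.

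\begin{theorem}\label{thm:main}
Let $n\geqslant3$ and let the signature be arbitrary.
\begin{enumerate}
\item If $(M,g)$ carries an abundant system, then $g$ is conformally flat and
$S$ solves \eqref{eq:master} at every point.
\item Let $g$ be conformally flat and $x_0\in M$. For every harmonic cubic
$\Psi$ on $T_{x_0}M$ solving \eqref{eq:master} and every $\xi\in T^*_{x_0}M$,
there is exactly one germ of an abundant system at $x_0$ with $S(x_0)=\Psi$ and
$\bar t(x_0)=\xi$.
\item Two germs of abundant systems, at $x_0\in M$ and $x_0'\in M'$, are
conformally equivalent if and only if $\iota^*g'=\kappa g$ and
$\iota^*S'=\kappa S$ for some linear isomorphism
$\iota\colon T_{x_0}M\to T_{x_0'}M'$ and some $\kappa>0$.
\item Given an abundant system and a point $x_0$, each of its potentials
outside a linear subspace of dimension at most two admits $2n-1$ functionally
independent second order conformal integrals near $x_0$, counting the
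Hamiltonian.
\end{enumerate}
\end{theorem}

Thus the conformal classes of germs correspond bijectively to the solutions of
\eqref{eq:master} modulo orthogonal transformations and scaling. The further
results of \cite{KSV24} on proper systems of constant curvature are not treated
here.

\subsection{The method and its sources}

Two observations shorten the proof. First, the integrability condition for the
conformal Killing tensors can be solved directly by inserting a tensor of rank
one (Section~\ref{sec:integrability}). This yields \eqref{eq:master} and shows
that a system is determined by its value of $S$ at one point. Second,
\eqref{eq:master} is the associativity condition for a unital algebra of
dimension $n+2$, in which the system can be written down
(Section~\ref{sec:algebra}). No overdetermined system then has to be shown to
be integrable, and dimension three needs no separate argument.

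We use no result of \cite{KSV23,KSV24}, but we borrow several ideas. The
elementary prolongations in Section~\ref{sec:structure}, the standard scale and
the computation behind part~(iv) come from those papers. The symmetric cubic
form $c$ below appears in \cite{AV24,CV25,Vol24}, and the link with Frobenius
algebras is due to Vollmer. The use of the null cone in dimension $n+2$ is
classical, see \cite{KKMP11} for conformal superintegrability.
Lemma~\ref{la:algebra} is close to Ranestad and Schreyer's description of the
Gorenstein schemes apolar to a quadric \cite{RS13}. The invariant in
Proposition~\ref{prop:model} is that of Ermakov systems \cite{Pin50,RR79}, taken
with values in an algebra. The comparison argument in
Lemma~\ref{la:comparison} is \'E.~Cartan's, see \cite{Wol11}.

\section{Preliminaries}

Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold of dimension
$n\geqslant3$, and we write $g=\ip\cdot\cdot$. We use $g$ to identify vectors
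with covectors, and symmetric bilinear forms with self-adjoint endomorphisms.
The symbol $\equiv$ means equality of such forms modulo multiples of $g$. The
curvature is $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$.

\subsection{Abundant systems}

Let $H=\ip pp+V$. A dot denotes the derivative along the Hamiltonian flow of
$\frac12H$, given by $\dot x=p$ and $\nabla_{\dot x}p=-\frac12\nabla V$. A
function $F=C(p,p)+W$ is a \emph{conformal integral} if $\dot F=\omega(p)H$ for
some $1$-form $\omega$. Separating degrees in $p$, this reads
\begin{equation}\label{eq:integral}
  (\nabla_uC)(u,u)=\omega(u)\ip uu,\qquad dW=C\,dV+V\omega .
\end{equation}
The first equation says that $C$ is a conformal Killing tensor, and it
determines $\omega$. The second has a local solution $W$ if and only if the
\emph{Bertrand--Darboux condition}
\begin{equation}\label{eq:BD}
  d(C\,dV+V\omega)=0
\end{equation}
holds. We then call $C$ and $V$ \emph{compatible}. Subtracting a function times
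$H$ from $F$, we may always take $C$ to be trace-free.

\begin{definition}\label{def:abundant}
An \emph{abundant system} on $(M,g)$ consists of an $(n+2)$-dimensional space
$\mathcal V$ of functions and a $\bigl(\frac12n(n+1)-1\bigr)$-dimensional space
$\mathcal C$ of trace-free conformal Killing tensors, such that
\begin{enumerate}
\item every $C\in\mathcal C$ is compatible with every $V\in\mathcal V$;
\item there are smooth tensors $T$ and $\tau$, symmetric and trace-free in
$(u,v)$, such that every $V\in\mathcal V$ solves the \emph{Wilczynski equation}
\begin{equation}\label{eq:Wilczynski}
  \nabla^2V(u,v)\equiv dV\bigl(T(u,v)\bigr)+\tau(u,v)\,V .
\end{equation}
\end{enumerate}
\end{definition}

This is the notion used in \cite{KSV24}, on the open dense set where $T$ and
$\tau$ are defined. (Conformal flatness passes to the closure of this set by
continuity of the Weyl and Cotton tensors.) Maximality of the two spaces,
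irreducibility and functional independence need not be assumed. They follow
from Lemmas~\ref{la:Killing} and~\ref{la:independence}.

\subsection{Cubic forms}

Let $c$ be a totally symmetric trilinear form on an $n$-dimensional space $E$
with scalar product $g$. It defines a commutative product and self-adjoint
operators by
\[
  \ip{u\circ v}w=c(u,v,w),\qquad L_uv=u\circ v .
\]
We decompose it as
\begin{equation}\label{eq:decomposition}
  3c(u,v,w)=S(u,v,w)+\bar t(u)\ip vw+\bar t(v)\ip wu+\bar t(w)\ip uv
\end{equation}
with $S$ trace-free, so that $\tr L_u=\frac{n+2}3\bar t(u)$. We write $[L,L]$
for the algebraic curvature tensor
\[
  \ip{[L_u,L_v]w}y=\ip{u\circ y}{v\circ w}-\ip{u\circ w}{v\circ y}.
\]
For a bilinear form $\beta$, not necessarily symmetric, put
\[
  (\beta\wedge g)(u,v,w,y)
  =\beta(u,y)\ip vw+\beta(v,w)\ip uy-\beta(v,y)\ip uw-\beta(u,w)\ip vy .
\]
Its contraction over $(u,y)$ is $(n-2)\beta+(\tr\beta)g$, which determines
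$\beta$. The Ricci decomposition writes an algebraic curvature tensor as its
trace-free (Weyl) part plus $\beta\wedge g$, with $\beta$ symmetric. For the
curvature $\ip{R(u,v)w}y$ of a metric, $\beta$ is the Schouten tensor
$\schouten$.

A \emph{trace term} is a sum of tensors each containing $g$ as a factor. Trace
terms are complementary to totally trace-free tensors. This is clear in
definite signature and follows in any signature by complexification.

\begin{lemma}\label{la:cubic}
The following are equivalent.
\begin{enumerate}
\item $S$ solves \eqref{eq:master}.
\item $[L,L]$ is a trace term.
\item $[L,L]=-h\wedge g$ for a symmetric bilinear form $h$.
\end{enumerate}
In this case $h$ is a universal quadratic expression in $c$, and
\begin{equation}\label{eq:Q}
  Q(u,v,w,y):=\ip{u\circ v}{w\circ y}+h(u,v)\ip wy+\ip uv\,h(w,y)
\end{equation}
is totally symmetric.
\end{lemma}

\begin{proof}
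Insert \eqref{eq:decomposition} into $9\ip{u\circ v}{w\circ y}$. The terms
involving $\bar t$ consist of a trace term and the totally symmetric tensor
$\bar t(u)S(v,w,y)+\dots+\bar t(y)S(u,v,w)$. Hence the trace-free part of
$[L,L]$ depends only on $S$, and its vanishing is \eqref{eq:master}. The
equivalences, and the claim about $h$, follow from the Ricci decomposition.
Finally, $Q$ is symmetric in each pair of arguments and under exchange of the
pairs, and
\[
  Q(u,y,v,w)-Q(u,w,v,y)=([L,L]+h\wedge g)(u,v,w,y)=0 .\qedhere
\]
\end{proof}

\section{Conformal structure tensors}\label{sec:structure}

In this section and the next, $(\mathcal V,\mathcal C)$ is an abundant system.

\subsection{Prolongation of the potentials}

\begin{lemma}\label{la:potential}
Every solution of \eqref{eq:Wilczynski} lies in $\mathcal V$, and at each point
$x$ the map $V\mapsto(V,dV,\Delta V)(x)$ is a bijection from $\mathcal V$ to
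$\R\oplus T_x^*M\oplus\R$. There is a unique totally symmetric tensor field $c$
such that
\begin{equation}\label{eq:Wilczynski.c}
  \nabla^2V(u,v)\equiv3\,dV(u\circ v)+\tau(u,v)\,V
  \qquad\text{for all }V\in\mathcal V .
\end{equation}
\end{lemma}

\begin{proof}
The two sides of \eqref{eq:Wilczynski} differ by $\lambda g$, where
$\lambda=\Delta V/n$. Differentiate, and use \eqref{eq:Wilczynski} again to
remove the Hessian. By the Ricci identity, the part of
\begin{equation}\label{eq:third}
  d\lambda(u)\ip vw+\lambda\ip{T(v,w)}u
\end{equation}
that is skew in $(u,v)$ is a linear expression in $(V,dV)$. Contraction over
$(v,w)$ expresses $(n-1)\,d\lambda$ linearly in $(V,dV,\lambda)$. So this
triple solves a linear ordinary differential equation along every curve, and
its value at $x$ determines $V$. The first claim follows because
$\dim\mathcal V=n+2$.

Now choose $V$ with $(V,dV,\lambda)(x)=(0,0,1)$. Then \eqref{eq:third} is
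totally symmetric at $x$, and we define $3c(u,v,w)$ to be its value. Here
$(n-1)\,d\lambda(u)=\tr T(u,\cdot)$, so $c$ is smooth, and
\eqref{eq:Wilczynski.c} holds. As $(V,dV)(x)$ is arbitrary, two choices of $c$
differ by a tensor $\eta(u)\ip vw$. This is totally symmetric only if $\eta=0$.
\end{proof}

The \emph{structure tensors} $S$ and $\bar t$ of the system are defined by
\eqref{eq:decomposition}. They agree with those of \cite{KSV24}.

\subsection{Prolongation of the conformal Killing tensors}

For a self-adjoint endomorphism $C$ put
\[
  \Pi_uC=2L_{Cu}-L_uC-CL_u ,
\]
and note that $\Pi_ug=0$.

\begin{lemma}\label{la:Killing}
A trace-free conformal Killing tensor compatible with $\mathcal V$ satisfies
\begin{equation}\label{eq:Killing}
  \nabla_uC=\Pi_uC+\omega(u)\,g .
\end{equation}
The space $\mathcal C$ consists of all trace-free solutions of
$\nabla_uC\equiv\Pi_uC$, and these take every trace-free value at every point.
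The space $\mathcal V$ consists of all functions compatible with $\mathcal C$.
In particular, $g$ and $c$ determine the system.
\end{lemma}

\begin{proof}
Condition \eqref{eq:BD} says that
\begin{equation}\label{eq:BD.expanded}
  (\nabla_uC)(v,\nabla V)+\nabla^2V(u,Cv)+dV(u)\,\omega(v)
  +V(\nabla_u\omega)(v)
\end{equation}
is symmetric in $(u,v)$. Put $B(u,v,w)=(\nabla_uC)(v,w)-\omega(u)\ip vw$.
Choosing $V(x)=0$ and $\nabla V(x)=w$, and using \eqref{eq:Wilczynski.c}, we
get
\[
  B(u,v,w)-B(v,u,w)=3c(Cu,v,w)-3c(u,Cv,w).
\]
The conformal Killing equation gives $B(u,v,v)+2B(v,u,v)=0$. Setting $w=v$
therefore yields $B(u,v,v)=2c(Cu,v,v)-2c(u,Cv,v)$, which is \eqref{eq:Killing}.

For trace-free $C$, the equation $\nabla_uC\equiv\Pi_uC$ expresses $\nabla C$
linearly in $C$. A solution is thus determined by its value at one point, and
the claims on $\mathcal C$ follow by counting dimensions.

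Finally, let $V$ be compatible with $\mathcal C$. Given $x$, choose
$V_0\in\mathcal V$ with the same value and differential at $x$. By
\eqref{eq:BD.expanded}, the Hessian of $V-V_0$ at $x$ commutes with all
trace-free self-adjoint endomorphisms, so it is a multiple of $g$. Hence $V$
solves \eqref{eq:Wilczynski} at every $x$, and $V\in\mathcal V$.
\end{proof}

\subsection{Conformal equivalence}

Put $\tilde g=e^{2\Upsilon}g$ and $\tilde V=e^{-2\Upsilon}V$. Then
$\tilde H=e^{-2\Upsilon}H$ has the same conformal integrals as $H$, viewed as
functions on $T^*M$. Modulo multiples of $g$ and terms proportional to $V$,
\begin{align*}
  \tilde\nabla^2\tilde V
  &=\nabla^2\tilde V-(d\Upsilon\otimes d\tilde V+d\tilde V\otimes d\Upsilon)\\
  &=e^{-2\Upsilon}\nabla^2V
    -3(d\Upsilon\otimes d\tilde V+d\tilde V\otimes d\Upsilon).
\end{align*}
So the rescaled system is again abundant. Its product is
$u\circ v-d\Upsilon(u)v-d\Upsilon(v)u-\ip uv\nabla\Upsilon$, which means
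\begin{equation}\label{eq:transformation}
  S\mapsto e^{2\Upsilon}S,\qquad \bar t\mapsto\bar t-3\,d\Upsilon .
\end{equation}
Two germs of systems are \emph{conformally equivalent} if they are related by
such a rescaling and an isometry that matches the base points.

\section{The integrability condition in an abundant system}
\label{sec:integrability}

\subsection{The structure equation}

\begin{proposition}\label{prop:structure}
The tensor $S$ solves \eqref{eq:master}, and $R=\schouten\wedge g$. With $h$ and
$Q$ as in Lemma~\ref{la:cubic},
\begin{equation}\label{eq:structure}
  (\nabla_uc)(w,y,z)=Q(u,w,y,z)
  +\sum_{\mathrm{cyc}(w,y,z)}
  \bigl(\ip uw\,h(y,z)+\schouten(u,w)\ip yz\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The curvature identity.}
Let $N(u,v)$ be the self-adjoint endomorphism $(\nabla_uc)(v,\cdot,\cdot)$, and
let braces denote the anticommutator. As $\Pi_ug=0$, differentiating
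\eqref{eq:Killing} gives
\[
  [R(u,v),C]\equiv(\nabla_u\Pi)_vC-(\nabla_v\Pi)_uC+\Pi_v\Pi_uC-\Pi_u\Pi_vC ,
\]
where $(\nabla_u\Pi)_vC=2N(u,Cv)-\{N(u,v),C\}$. From the two identities
\begin{align*}
  (\Pi_uC)v-(\Pi_vC)u&=3(v\circ Cu-u\circ Cv),\\
  \{L_v,\{L_u,C\}\}-\{L_u,\{L_v,C\}\}&=-[[L_u,L_v],C]
\end{align*}
we obtain
\[
  \Pi_v\Pi_uC-\Pi_u\Pi_vC
  =6L_{v\circ Cu}-6L_{u\circ Cv}
  +2\{L_u,L_{Cv}\}-2\{L_v,L_{Cu}\}-[[L_u,L_v],C].
\]
Collecting terms, we find
\begin{equation}\label{eq:curvature}
  \Gamma(u,v)\,C+C\,\Gamma(u,v)^*\equiv2D(u,Cv)-2D(v,Cu),
\end{equation}
where the star denotes the adjoint and
\begin{align*}
  \Gamma(u,v)&=R(u,v)+[L_u,L_v]+N(u,v)-N(v,u),\\
  D(u,w)&=N(u,w)-3L_{u\circ w}+\{L_u,L_w\}.
\end{align*}
We write $D(u,w,y,z)=\ip{D(u,w)y}z$, so that
\begin{equation}\label{eq:D.def}
  D(u,w,y,z)=(\nabla_uc)(w,y,z)-3\ip{u\circ w}{y\circ z}
  +\ip{u\circ y}{w\circ z}+\ip{u\circ z}{w\circ y}.
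\end{equation}

\emph{Step 2: Tensors of rank one.}
Fix a point and complexify the tangent space. By Lemma~\ref{la:Killing},
\eqref{eq:curvature} holds for every trace-free $C$. It also holds for $C=g$,
when both sides equal $2N(u,v)-2N(v,u)$. We may therefore take
$C=\ip w\cdot\,w$. Evaluating on a null vector $y\neq0$ gives
\begin{equation}\label{eq:rank.one}
  \ip wy\,\ip{\Gamma(u,v)w}y=\ip vw\,D(u,w,y,y)-\ip uw\,D(v,w,y,y).
\end{equation}
For $w\perp y$ the left hand side vanishes, so the linear map
$w\mapsto D(\cdot,w,y,y)$ sends every $w\in y^\perp$ to a multiple of itself.
It is thus a scalar $\mu_y$ on $y^\perp$, and
\begin{equation}\label{eq:D.null}
  D(u,w,y,y)=\mu_y\ip uw+2\beta_y(u)\ip wy
\end{equation}
for some linear form $\beta_y$. Substituting this into \eqref{eq:rank.one} and
cancelling $\ip wy$, we get
\begin{equation}\label{eq:Gamma}
  \ip{\Gamma(u,v)w}y=2\beta_y(u)\ip vw-2\beta_y(v)\ip uw .
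\end{equation}
Contraction over $(v,w)$ shows that $\beta_y(u)=\beta(u,y)$ for a real bilinear
form $\beta$. Null vectors span, so \eqref{eq:Gamma} holds for all $y$. Its
part that is skew in $(w,y)$ reads
\begin{equation}\label{eq:Gauss}
  R+[L,L]=\beta\wedge g .
\end{equation}
Similarly, contraction of \eqref{eq:D.null} over $(u,w)$ shows that
$\mu_y=\mu(y,y)$ for a symmetric bilinear form $\mu$. A quadratic form
vanishing on the null cone is a multiple of $g$. Hence, for some bilinear form
$\nu$,
\begin{equation}\label{eq:D}
  D(u,w,y,z)=\ip uw\,\mu(y,z)+\nu(u,w)\ip yz
  +\beta(u,y)\ip wz+\beta(u,z)\ip wy .
\end{equation}

\emph{Step 3: The symmetry of $\nabla c$.}
Since $\nabla_uc$ is totally symmetric, \eqref{eq:D.def} implies
\[
  D(u,w,y,z)-D(u,y,w,z)=4\ip{[L_u,L_z]w}y .
\]
The left hand side is a trace term by \eqref{eq:D}. By Lemma~\ref{la:cubic},
$S$ solves \eqref{eq:master} and $[L,L]=-h\wedge g$. Now \eqref{eq:Gauss}
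becomes $R=(\beta+h)\wedge g$, and contraction gives $\beta+h=\schouten$.

Let $Z(u,w,y,z)$ be the left hand side of \eqref{eq:structure} minus the right
hand side. Using \eqref{eq:Q} for the three products in \eqref{eq:D.def}, and
$\beta=\schouten-h$, we find
\[
  D(u,w,y,z)=Z(u,w,y,z)+4\ip uw\,h(y,z)+(\schouten+3h)(u,w)\ip yz
  +\beta(u,y)\ip wz+\beta(u,z)\ip wy .
\]
Comparison with \eqref{eq:D} gives
$Z(u,w,y,z)=\ip uw\,\mu'(y,z)+\nu'(u,w)\ip yz$ for some $\mu'$ and $\nu'$. But
$Z$ is symmetric in $(w,y)$. For linearly independent $w,y\in u^\perp$, this
says $\nu'(u,w)\,y=\nu'(u,y)\,w$. As $n\geqslant3$, the form $\nu'(u,\cdot)$
therefore vanishes on $u^\perp$ for every $u$. So $\nu'$ is a multiple of $g$
and can be absorbed into $\mu'$. The symmetry now reads
$\ip uw\,\mu'(y,z)=\ip uy\,\mu'(w,z)$, which forces $\mu'=0$. Hence $Z=0$.
\end{proof}

\subsection{The standard scale}

A system is in \emph{standard scale} if $\bar t=0$.

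\begin{corollary}\label{cor:standard}
Near any point $x_0$, an abundant system can be put into standard scale by a
rescaling with $\Upsilon(x_0)=0$. In standard scale, $R$ and $\nabla c$ are
universal quadratic expressions in $c$.
\end{corollary}

\begin{proof}
Contracting \eqref{eq:structure} over $(y,z)$ and dividing by $n+2$ gives
\begin{equation}\label{eq:trace}
  \tfrac13(\nabla_u\bar t)(w)
  =\tfrac13\bar t(u\circ w)+h(u,w)+\schouten(u,w)+\tfrac{2\tr h}{n+2}\ip uw .
\end{equation}
The right hand side is symmetric, so $\bar t$ is closed. By
\eqref{eq:transformation} it suffices to solve $3\,d\Upsilon=\bar t$. If
$\bar t=0$, then \eqref{eq:trace} expresses $\schouten$ in terms of $h$, and
the second claim follows from Proposition~\ref{prop:structure}.
\end{proof}

\begin{remark}
Equation \eqref{eq:structure} takes the place of the non-linear prolongation in
\cite{KSV24}. For example, in standard scale \eqref{eq:trace} gives the scalar
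curvature $-\frac{3n+2}{9(n+2)}S^{abc}S_{abc}$, in agreement with that paper.
When $h=\schouten$ is a constant multiple of $g$, it is the potentiality
condition for the Hesse--Frobenius structures of \cite{Vol25,Vol26}.
\end{remark}

\section{Abundant systems from Frobenius algebras}\label{sec:algebra}

Let $E$ be an $n$-dimensional space with a scalar product. Extend the scalar
product to
\[
  A=\R e\oplus E\oplus\R f
\]
by taking $e$ and $f$ null and orthogonal to $E$, with $\ip ef=1$. A
\emph{Frobenius product} on $A$ will mean a commutative and associative product
with unit $e$ for which $\ip{ab}{b'}=\ip a{bb'}$.

\subsection{The algebra of a cubic form}

\begin{lemma}\label{la:algebra}
If a cubic form $c$ on $E$ satisfies the conditions of Lemma~\ref{la:cubic},
then $A$ has a Frobenius product with $\ip{uv}w=c(u,v,w)$ for $u,v,w\in E$.
\end{lemma}

\begin{proof}
For $u\in E$ define a self-adjoint operator $M_u$ on $A$ by
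\[
  M_ue=u,\qquad M_uv=u\circ v+h(u,v)\,e+\ip uv\,f,\qquad M_uf=hu+k(u)\,e,
\]
where the linear form $k$ is still to be chosen. We show that the skew-adjoint
operators $\Theta(u,v)=[M_u,M_v]$ vanish.

Clearly $\Theta(u,v)e=0$. Since $\ip{M_uv}{M_wy}=Q(u,v,w,y)$ is totally
symmetric, we also have $\ip{\Theta(u,v)w}y=0$ for $w,y\in E$. Hence
$\Theta(u,v)w=\phi(u,v,w)\,e$, and pairing with $f$ gives
\[
  \phi(u,v,w)=h(u,v\circ w)-h(v,u\circ w)+k(u)\ip vw-k(v)\ip uw .
\]
The last two terms contribute $(n-1)k(u)$ to the trace over $(v,w)$. We choose
$k$ so that this trace of $\phi$ vanishes. The Jacobi identity
$\sum_{\mathrm{cyc}}[M_w,\Theta(u,v)]=0$, evaluated on $y,z\in E$, reads
\[
  \sum_{\mathrm{cyc}(u,v,w)}
  \bigl(\phi(u,v,y)\ip wz+\phi(u,v,z)\ip wy\bigr)=0 .
\]
Contraction over $(w,z)$ gives $(n+1)\phi(u,v,y)+2\phi(v,u,y)=0$, that is,
$(n-1)\phi=0$. So $\Theta(u,v)$ vanishes on the hyperplane $\R e\oplus E$.
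Being skew-adjoint, it is zero.

The $M_u$ therefore generate a commutative unital algebra of self-adjoint
operators. The map $M\mapsto Me$ from this algebra to $A$ is surjective, because
its image contains $e$, $E$ and all $M_uv$. It is injective, because $Me=0$
implies $MM'e=M'Me=0$ for all $M'$. Transporting the product to $A$ proves the
lemma.
\end{proof}

\subsection{Potentials and integrals}

Give $E$ its flat metric, and map it to the null cone of $A$ by
\[
  X(x)=e+x-\tfrac12\ip xx\,f .
\]
The directional derivatives are $X_u=u-\ip xu\,f$ and $X_{uv}=-\ip uv\,f$. For
any Frobenius product, $X$ is invertible near $x=0$, since $X(0)=e$.

\begin{proposition}\label{prop:model}
Let $A$ carry a Frobenius product. Near $0\in E$ there is an abundant system
with potentials and conformal integrals
\begin{align}
  V_a&=\ip a{X^{-2}},\label{eq:V}\\
  F_K&=K(XX_p,XX_p)-K(X^2,X_p^2)-K(X^2,aX^{-2}).\label{eq:F}
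\end{align}
Here $a\in A$, and $K$ is a trace-free symmetric bilinear form on $E$, extended
by zero on $e$ and $f$. The cubic form of this system is
\begin{equation}\label{eq:c}
  c(u,v,w)=-\ip{X^{-1}X_uX_v}{X_w}.
\end{equation}
\end{proposition}

\begin{proof}
The vectors $X$ and $f$ are null and orthogonal to all $X_u$. Moreover
$\ip Xf=1$ and $\ip{X_u}{X_v}=\ip uv$. For $V=V_a$ we have
$\ip{aX^{-3}}X=V$ and $\ip{aX^{-3}}{X_u}=-\frac12dV(u)$. Expanding in this
frame gives
\begin{equation}\label{eq:frame}
  aX^{-3}=\lambda X-\tfrac12X_{\nabla V}+Vf,\qquad\lambda=\ip{aX^{-3}}f .
\end{equation}
Differentiating \eqref{eq:V} twice and inserting \eqref{eq:frame}, we obtain
\begin{align*}
  \nabla^2V(u,v)&=6\ip{aX^{-3}}{X^{-1}X_uX_v}+2\lambda\ip uv\\
  &=-3\ip{X^{-1}X_uX_v}{X_{\nabla V}}+6\ip{X^{-1}X_uX_v}f\,V+8\lambda\ip uv .
\end{align*}
This is a Wilczynski equation with the totally symmetric form \eqref{eq:c}. If
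$V_a=0$, it gives $\lambda=0$, and then $a=0$ by \eqref{eq:frame}. So the $V_a$
form a space of dimension $n+2$.

Along the flow we have $\dot X=X_p$ and
$\ddot X=-\frac12X_{\nabla V}-\ip pp\,f$. By \eqref{eq:frame},
\begin{equation}\label{eq:Ermakov}
  \ddot X+\lambda X=aX^{-3}-Hf .
\end{equation}
For $H=0$ this is the Ermakov--Pinney equation, and we form its classical
invariant in the commutative algebra $A\otimes A$. Write $b_1=b\otimes e$ and
$b_2=e\otimes b$ for $b\in A$, and put
\[
  J=X_1\dot X_2-X_2\dot X_1,\qquad
  I=J^2+a_1X_2^2X_1^{-2}+a_2X_1^2X_2^{-2}.
\]
By \eqref{eq:Ermakov},
\[
  \dot J=a_2X_1X_2^{-3}-a_1X_2X_1^{-3}-H(X_1f_2-X_2f_1).
\]
The last two terms of $I$ have derivatives $2a_1X_2X_1^{-3}J$ and
$-2a_2X_1X_2^{-3}J$. Hence
\[
  \dot I=-2J(X_1f_2-X_2f_1)\,H .
\]
Regarding $K$ as a linear form on $A\otimes A$, we have $F_K=-\frac12K(I)$. So
$F_K$ is a conformal integral for the potential $V_a$. Its quadratic part does
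not depend on $a$, and equals $K(p,p)$ at $x=0$. The trace-free parts of these
quadratic parts thus form a space $\mathcal C$ of dimension $\frac12n(n+1)-1$
that is compatible with every $V_a$.
\end{proof}

\begin{corollary}\label{cor:existence}
For every harmonic cubic $\Psi$ on $E$ solving \eqref{eq:master} and every
$\xi\in E^*$, the formulae \eqref{eq:V} and \eqref{eq:F} provide a flat
abundant system with $S(0)=\Psi$ and $\bar t(0)=\xi$.
\end{corollary}

\begin{proof}
Let $c_0$ be the cubic form with components $\Psi$ and $\xi$ in
\eqref{eq:decomposition}. Apply Lemma~\ref{la:algebra} to $-c_0$. Then
\eqref{eq:c} gives $c(0)=c_0$.
\end{proof}

\section{Equivalence classes of abundant systems}

\subsection{Comparison of two systems}

\begin{lemma}\label{la:comparison}
Consider two abundant systems in standard scale, and a linear isometry
$\iota\colon T_{x_0}M\to T_{x_0'}M'$ with $\iota^*S'=S$. Then
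$\varphi=\exp_{x_0'}\circ\,\iota\circ\exp_{x_0}^{-1}$ is an isometry near $x_0$
that identifies the two systems.
\end{lemma}

\begin{proof}
Take orthonormal frames at $x_0$ and $x_0'$ that correspond under $\iota$, and
transport them in parallel along corresponding radial geodesics. By
Corollary~\ref{cor:standard}, the components of $c$ and $c'$ solve the same
ordinary differential equation with the same initial value. So they agree, and
by the same corollary the components of $R$ and $R'$ agree as well. The Jacobi
equations along the two geodesics are then identical. Since Jacobi fields give
the differential of the exponential map, $d\varphi$ takes one frame to the
other. Hence $\varphi^*g'=g$ and $\varphi^*c'=c$, and Lemma~\ref{la:Killing}
completes the proof.
\end{proof}

\subsection{Functional independence}

\begin{lemma}\label{la:independence}
Given an abundant system and a point $x$, let $\mathcal B\subset\mathcal V$ be
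the subspace of potentials with
\begin{equation}\label{eq:exceptional}
  p\wedge\bigl(2V\,p\circ p-\ip pp\nabla V\bigr)=0
  \qquad\text{for all }p\in T_xM .
\end{equation}
Then $\dim\mathcal B\leqslant2$. For $V\notin\mathcal B$ there are $2n-2$
conformal integrals that, together with $H$, are functionally independent
near~$x$.
\end{lemma}

\begin{proof}
If $V\in\mathcal B$ and $V(x)=0$, then $dV(x)=0$. Hence
$\dim\mathcal B\leqslant2$ by Lemma~\ref{la:potential}.

Let $V\notin\mathcal B$ and put $q=2\,p\circ p+\nabla V$. There is a complex
vector $p$ at $x$ with $H=0$ and $p\wedge q\neq0$. Indeed, if $V(x)\neq0$, take
a non-null $p$ violating \eqref{eq:exceptional} and rescale it so that
$\ip pp=-V(x)$. If $V(x)=0$, then $dV(x)\neq0$, and we take a small null vector
$p$ not parallel to $\nabla V$.

Consider the integrals $F=C(p,p)+W+sH$ with $C\in\mathcal C$ and $s$ constant.
The tensor $K=C(x)+sg$ runs through all symmetric tensors. By
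\eqref{eq:integral}, \eqref{eq:Killing} and $H=0$, the vertical and horizontal
parts of $dF$ at $(x,p)$ are
\[
  2Kp\qquad\text{and}\qquad Kq-2\,p\circ Kp .
\]
As $p$ and $q$ are linearly independent, the map $K\mapsto(Kp,Kq)$ has rank
$2n-1$. So the $dF$ span a space of dimension $2n-1$, which contains
$dH\neq0$. We can therefore choose real integrals with
$dH\wedge dF_1\wedge\dots\wedge dF_{2n-2}\neq0$ at $(x,p)$. This form is
polynomial in the momenta. It is thus non-zero on an open dense subset of the
real phase space over a neighbourhood of $x$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) The condition is necessary by \eqref{eq:transformation}. Conversely,
rescale the first system by the constant $\kappa$, so that $\iota$ becomes an
isometry with $\iota^*S'=S$. By Corollary~\ref{cor:standard} we can pass to
standard scales without changing the metrics or the tensors $S$ and $S'$ at the
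base points. Now apply Lemma~\ref{la:comparison}.

(i) By Proposition~\ref{prop:structure}, $S(x_0)$ solves \eqref{eq:master} for
every $x_0$. Corollary~\ref{cor:existence} provides a system on the flat space
$T_{x_0}M$ with $S(0)=S(x_0)$. By (iii) the two germs are conformally
equivalent. In particular, $g$ is conformally flat.

(ii) Choose coordinates centred at $x_0$ in which $g=e^{2\Upsilon}g_0$, with
$g_0$ constant and $\Upsilon(0)=0$. By Corollary~\ref{cor:existence} there is a
system for $g_0$ with $S(0)=\Psi$ and $\bar t(0)=\xi+3\,d\Upsilon(0)$. By
\eqref{eq:transformation}, its rescaling to $g$ has the required initial
values. For uniqueness, note that for fixed $g$ Equation~\eqref{eq:structure}
is an ordinary differential equation for $c$ along every curve. So $c(x_0)$
determines $c$, which determines the system by Lemma~\ref{la:Killing}.

(iv) This is Lemma~\ref{la:independence}.
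\end{proof}

The proof also makes the correspondence explicit.

\begin{corollary}
Every abundant system is locally a conformal rescaling of one given by
\eqref{eq:V} and \eqref{eq:F}. For a flat metric, its potentials and the
tensors in $\mathcal C$ are rational functions of the flat coordinates.
\end{corollary}

\section{Examples and dimension three}

\begin{example}
For $c=0$ we have $uv=\ip uv\,f$ and $X^{-2}=e-2x+4\ip xx\,f$. Writing
$a=a_0e+b+a_1f$ with $b\in E$, we obtain
\[
  V_a=4a_0\ip xx-2\ip bx+a_1,\qquad F_K=K(p,p)+4a_0K(x,x)-2K(b,x).
\]
This is the isotropic harmonic oscillator.
\end{example}

\begin{example}
Take $A=\R^{n+2}$ with the componentwise product and
$\ip ab=\sum_i\theta_ia_ib_i$, where $\theta_i\neq0$ and $\sum_i\theta_i=0$.
The unit is null, so Proposition~\ref{prop:model} applies. The potentials are
the linear combinations of the inverse squares of the $n+2$ coordinates on the
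null cone. If exactly one $\theta_i$ is negative, this is the conformal class
of the generic system on the $n$-sphere.
\end{example}

For $n=3$, an algebraic curvature tensor has no Weyl part, so \eqref{eq:master}
is void. By Theorem~\ref{thm:main}, every harmonic ternary cubic then occurs as
the value of $S$ for an abundant system. Over the complex numbers, restriction
to the null conic identifies these cubics with binary sextics. This recovers
the description by an unconstrained sextic in \cite{CK14,KSV24}.

\end{document}
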